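\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{openproblem}[theorem]{Open Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\prob}[1]{\mathbb P\left[#1\right]}
\newcommand{\ex}[1]{\mathbb E\left[#1\right]}
\newcommand{\df}[1]{\textit{\textbf{#1}}}

\title{Uniqueness of the infinite component in stable multi-matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
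We prove that the stable multi-matching of a Poisson process in $\R^d$ with i.i.d.\ degrees has at most one infinite component, for every $d$ and every degree distribution other than the constant $2$. This was known for $d=1$~\cite{DHP}. When the degrees allow branching, our proof for $d\geq2$ also covers ergodic insertion-tolerant processes and the two-color model. For constant degree $2$, we show that the number of infinite components is $0$, $1$ or $\infty$. Adding one point can change infinitely many edges, so the usual local modifications are not available. We use instead certain finite point sets, called \textit{gadgets}, whose insertion replaces chosen edges and preserves all the others. Gadgets also show that for $d\geq 2$ and any degree distribution, the longest edge at a typical point has an infinite $d$-th moment.
\end{abstract}

\section{Introduction}

Suppose each point of a Poisson process in $\R^d$ is given an independent random number of half-edges. There are many translation-invariant ways of pairing them into a simple graph. A natural one is to link points greedily, shorter distances first, as long as both have a free half-edge and are not yet linked. The outcome is stable in the sense of Gale and Shapley~\cite{GS} and is called the \emph{stable multi-matching} (see Section~\ref{sec:prelim}). When all degrees are one, it is the stable matching studied in~\cite{HPPS}. Deijfen~\cite{De} proposed the extension to general degrees, and raised the study of edge lengths and infinite components in graphs of this kind.

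Percolation in the stable multi-matching was first studied by Deijfen, H\"aggstr\"om and Holroyd~\cite{DHH}. They proved that for $d\geq 2$ an infinite component exists if all degrees are large enough. They also proved that none exists if the degrees are at most $2$ and equal $1$ with positive probability. Conditions of this type for two colors are given in~\cite{Lo}, and degree distributions that percolate on the line are constructed in~\cite{BFH}. On the line, Deijfen, Holroyd and Peres~\cite{DHP} proved that there is never more than one infinite component. For $d\geq 2$ we know of no earlier bound on the number of infinite components, even for large degrees.

Uniqueness is known for some related models that lack the finite energy property. These include constrained-degree percolation on the square lattice~\cite{dL,Ti} and a class of monotone models~\cite{PS}. The stable multi-matching is not monotone in the point set or in the degrees, and its edges are not of bounded length.

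In this paper we develop a way of modifying stable multi-matchings in dimensions $d\geq 2$. We use it to show that
\begin{itemize}
\item there is at most one infinite component whenever the degrees allow branching, with one or two colors (Theorem~\ref{thm:unique}), and hence for every one-color Poisson model other than constant degree $2$ (Corollary~\ref{cor:poisson});
\item in the one-color model, the longest edge at a typical point has an infinite $d$-th moment, whatever the degrees are (Theorem~\ref{thm:length}).
\end{itemize}

The main tool is deterministic. The longest edge at a point can be exchanged for a finite graph with very short edges, without affecting any other edge (Lemma~\ref{lem:graft}). Finite graphs of the required shapes can be built from points of the available degrees (Proposition~\ref{prop:gadgets}). We combine this with the classical arguments of Newman and Schulman~\cite{NS} and Burton and Keane~\cite{BK}. Further results concern the ends of the infinite component (Theorem~\ref{thm:ends}) and long-range order (Corollary~\ref{cor:order}).

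For constant degree $2$ we do not decide whether uniqueness holds. There we only show that the number of infinite components is $0$, $1$ or $\infty$ (Theorem~\ref{thm:two}). We also give no new condition for the existence of an infinite component.

Section~\ref{sec:prelim} defines the model and the class of point processes considered. Section~\ref{sec:motivation} recalls the local modifications used in earlier work and explains why they are not sufficient here. The results are stated in Section~\ref{sec:main}: gadgets in Subsection~\ref{sec:gadgets}, infinite components in Subsection~\ref{sec:components}, edge lengths in Subsection~\ref{sec:length}, and the exceptional case, with two open problems, in Subsection~\ref{sec:two}. All proofs are collected in Section~\ref{sec:proofs}, and Section~\ref{sec:examples} contains examples.

\section{Preliminaries}
\label{sec:prelim}

We treat two models together. In the \df{one-color model} we fix a nonempty set of marks $K\subseteq\mathbb N=\{1,2,\ldots\}$. In the \df{two-color model} we fix a nonempty set $K\subseteq\{\text{red},\text{blue}\}\times\mathbb N$.

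A \df{configuration} is a locally finite set $\omega\subset\R^d$ together with a mark in $K$ for each of its points. The integer in the mark of $x$ is its \df{capacity} $D_x$. Two distinct points are always \df{compatible} in the one-color model. In the two-color model they are compatible if their colors differ. We write $\theta_z\omega:=\omega-z$, and $B_r(x)$ is the closed ball of radius $r$ around $x$.

\begin{definition}
A \df{multi-matching} of $\omega$ is a simple graph with vertex set $\omega$ in which every edge joins compatible points and each $x$ has degree at most $D_x$. A point is \df{saturated} if its degree equals its capacity. The \df{radius} $\rho(x)$ is the length of the longest edge at $x$ if $x$ is saturated, and is $\infty$ otherwise. The multi-matching is \df{stable} if
\begin{equation}
\label{eq:stable}
|x-y|\geq\min\{\rho(x),\rho(y)\}
\end{equation}
for all compatible points $x,y$ that are not adjacent.
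\end{definition}

A \df{descending chain} is an infinite sequence of distinct points $x_1,x_2,\ldots$ such that $|x_{i+1}-x_i|$ is strictly decreasing. We call $\omega$ \df{generic} if it has no descending chain and different unordered pairs of its points have different distances. The next lemma is essentially contained in~\cite{DHH,Lo}. We include a proof because we need it for individual configurations.

\begin{lemma}
\label{lem:exist}
A generic configuration $\omega$ has exactly one stable multi-matching $G(\omega)$. It is a measurable and translation-equivariant function of $\omega$. Every infinite component of $G(\omega)$ contains a saturated point. In the one-color model, only finitely many points are unsaturated.
\end{lemma}

A random configuration $\Pi$ is \df{insertion-tolerant} if the following holds for every mark $\kappa\in K$ and every bounded Borel set $B$ of positive volume. If a point with mark $\kappa$ is added to $\Pi$ at an independent uniform location in $B$, then the law of the result is absolutely continuous with respect to the law of $\Pi$. See~\cite{HS} for a study of this notion.

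\begin{assumption}
\label{ass}
The random configuration $\Pi$ is stationary and ergodic under the translations of $\R^d$, has intensity $\lambda\in(0,\infty)$, is almost surely generic, and is insertion-tolerant.
\end{assumption}

A homogeneous Poisson process with i.i.d.\ marks satisfies Assumption~\ref{ass}, with $K$ the set of marks of positive probability. For the absence of descending chains, see~\cite{HM,DL}. This includes two independent marked Poisson processes with arbitrary intensities.

A stationary point process has almost surely either no points or infinitely many. So in the one-color model, Lemma~\ref{lem:exist} shows that almost surely all points of $\Pi$ are saturated. In the Poisson case, $G(\Pi)$ is therefore the stable multi-matching of~\cite{DHH}.

The radius $R$ and the capacity $D$ of a \df{typical point} are the random variables whose joint law is given by
\begin{equation}
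\label{eq:palm}
\ex{\sum_{x\in\Pi}f(x,\rho(x),D_x)}=\lambda\int_{\R^d}\ex{f(x,R,D)}\,dx
\end{equation}
for all measurable $f\geq0$.

\section{Motivation: Local modifications of a stable matching}
\label{sec:motivation}

The standard proof of uniqueness in percolation joins infinite components by opening finitely many edges. If there are finitely many infinite components, joining two of them changes an almost sure constant~\cite{NS}. If there are infinitely many, joining three of them creates a component with three ends, and $\R^d$ has no room for a positive density of such branchings~\cite{BK}.

In our model the edges are determined by the points, so only the points can be modified. A new point takes a half-edge from a neighbor, which then drops its longest edge. The abandoned partner looks for a replacement, and the disturbance continues. It can involve infinitely many edges (Example~\ref{ex:cascade}), and then it is unclear what happens to the infinite components.

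Some modifications that cause no such disturbance are known. When all capacities are one, a matched pair can be deleted, and a point can be taken out of the competition by placing a new point very close to it. Such operations are used in~\cite{HPPS,HS} to prove that $\ex{R^d}=\infty$. In the proof of Theorem~1.2(b) of~\cite{DHH}, an edge that is the longest at both of its endpoints is cut by lowering their capacities.

We build on these observations, but we need to \emph{connect} distant points, and there may be only one capacity available. We do so by inserting many points at once along a curve. They are arranged so that they become saturated at a distance too short to reach any old point, except the few that we choose. The curve has to avoid the other points, which is why we assume $d\geq2$.

\section{Definitions and Main Results}
\label{sec:main}

\subsection{Gadgets and Grafting}
\label{sec:gadgets}

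\begin{definition}
An edge of a multi-matching is \df{removable} if it is the longest edge at a saturated endpoint.
\end{definition}

\begin{definition}
\label{def:gadget}
Let $\omega$ be a configuration, let $T\subseteq\omega$ be finite and let $h>0$. Let $W$ be a finite set of marked points located outside $\omega$. Define a graph $H$ on $W\cup T$ by joining two compatible points if their distance is less than $h$ and at least one of them is in $W$. We call $W$ an \df{$h$-gadget} with \df{terminals} $T$ and graph $H$ if
\begin{enumerate}[(a)]
\item in $H$, each $w\in W$ has degree $D_w$ and each terminal has degree one;
\item every point of $\omega\setminus T$ is at distance more than $h$ from $W$;
\item no two points of $W\cup T$ are at distance exactly $h$.
\end{enumerate}
\end{definition}

\begin{remark}
\label{rem:open}
If the points of an $h$-gadget are moved slightly, the result is an $h$-gadget with the same graph.
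\end{remark}

\begin{lemma}[Grafting]
\label{lem:graft}
Let $\omega$ be generic, let $F$ be a finite set of pairwise disjoint removable edges of $G(\omega)$, and let $T$ be the set of their endpoints. Let $W$ be an $h$-gadget with terminals $T$ and graph $H$, where $h$ is less than the length of every edge in $F$. Then $(G(\omega)\setminus F)\cup H$ is a stable multi-matching of $\omega\cup W$. In particular, it equals $G(\omega\cup W)$ if $\omega\cup W$ is generic.
\end{lemma}

Which graphs $H$ can be realized depends on the available marks.

\begin{definition}
In the one-color model, $K$ is \df{branching} if it contains some $k\geq3$. In the two-color model, $K$ is branching if it contains $(\text{red},k)$ and $(\text{blue},l)$ for some $k,l\geq2$ with $\max\{k,l\}\geq3$.
\end{definition}

If $K$ is not branching, then every component is a path, a cycle or a finite star.

\begin{proposition}
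\label{prop:gadgets}
Let $d\geq2$, let $\omega$ be a configuration and let $T\subseteq\omega$ be finite. In each of the following cases, for all sufficiently small $h$, there is an $h$-gadget with terminals $T$ and marks in $K$ whose graph $H$ has the stated property.
\begin{enumerate}[(i)]
\item \emph{Wires.} The model has one color, $K$ contains some $k\geq2$, and $T$ is divided into one or two pairs. Then $H$ has one component for each pair, and it contains that pair.
\item \emph{Junction.} The set $K$ is branching and $|T|=4$, with two terminals of each color in the two-color model. Then $H$ is connected.
\item \emph{Caps.} The model has one color and $K$ contains an odd number. Then no component of $H$ contains two terminals.
\end{enumerate}
If $0\notin\omega$, the gadget can also be chosen at distance more than $h$ from the origin.
\end{proposition}

\subsection{Infinite Components}
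\label{sec:components}

\begin{theorem}[Uniqueness]
\label{thm:unique}
Let $d\geq2$ and let $\Pi$ satisfy Assumption~\ref{ass}, with one or two colors. If $K$ is branching, then almost surely $G(\Pi)$ has at most one infinite component.
\end{theorem}

No moment of the capacities is assumed. In the two-color model, the two colors need not have equal intensities of half-edges. Insertion tolerance cannot be dropped, as Example~\ref{ex:wires} shows.

\begin{corollary}
\label{cor:poisson}
Let $d\geq1$ and let $\Pi$ be a one-color homogeneous Poisson process with i.i.d.\ capacities such that $\prob{D=2}<1$. Then almost surely $G(\Pi)$ has at most one infinite component.
\end{corollary}

For a bounded Borel set $A$, let $\vartheta(A)$ be the probability that $A$ contains a vertex of an infinite component. Write $A\leftrightarrow B$ if some component has a vertex in $A$ and a vertex in $B$.

\begin{corollary}[Long-range order]
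\label{cor:order}
In the setting of Corollary~\ref{cor:poisson}, for bounded Borel sets $A$ and $B$,
\[
\lim_{|z|\to\infty}\prob{A\leftrightarrow B+z}=\vartheta(A)\,\vartheta(B).
\]
\end{corollary}

\begin{theorem}[One end]
\label{thm:ends}
In the setting of Theorem~\ref{thm:unique}, suppose that the model has one color and that $K$ contains an odd number. Then almost surely, for every finite set $S$ of vertices, $G(\Pi)\setminus S$ has at most one infinite component.
\end{theorem}

\subsection{Edge Lengths}
\label{sec:length}

For capacity one, the following theorem is due to~\cite{HPPS} for Poisson processes and to~\cite{HS} for insertion-tolerant ones. Results on edge lengths on the line can be found in~\cite{DHP}. The new statement is part (i). Part (ii) is a direct extension of the packing argument of~\cite{HPPS}, and shows that the exponent in part (i) is the right one.

\begin{theorem}[Critical moment]
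\label{thm:length}
Let $\Pi$ satisfy Assumption~\ref{ass} in the one-color model.
\begin{enumerate}[(i)]
\item If $d\geq2$, then $\ex{R^d}=\infty$.
\item For all $t>0$ and $k\in\mathbb N$,
\[
\prob{R>t}\leq\frac{k}{\lambda\operatorname{vol}(B_{t/2}(0))}+\prob{D>k}.
\]
In particular, if all moments of $D$ are finite, then $\ex{R^\alpha}<\infty$ for $0<\alpha<d$.
\end{enumerate}
\end{theorem}

\subsection{On Constant Degree Two}
\label{sec:two}

If all capacities equal $2$, then the infinite components are paths. Wires can exchange the halves of two such paths, but this does not reduce their number. A different argument gives the following.

\begin{theorem}
\label{thm:two}
Let $d\geq2$ and let $\Pi$ satisfy Assumption~\ref{ass} in the one-color model with $K=\{2\}$. Then the number of infinite components of $G(\Pi)$ is almost surely a constant, equal to $0$, $1$ or $\infty$.
\end{theorem}

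Two questions remain for the Poisson process in dimensions $d\geq2$.

\begin{openproblem}
For constant degree $2$, can there be exactly one infinite component?
\end{openproblem}

\begin{openproblem}
Does the conclusion of Theorem~\ref{thm:ends} hold when $K$ is branching and contains only even numbers?
\end{openproblem}

\section{Proofs}
\label{sec:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:exist}]
For unordered pairs $e,e'$ of points of $\omega$, write $e'\prec e$ if they share a point and $e'$ is shorter than $e$. By local finiteness, each pair has finitely many predecessors.

We first show that there is no infinite sequence $e_1\succ e_2\succ\cdots$. In such a sequence the lengths are bounded, so each point lies in finitely many of its terms. Let $n_1=1$, and let $n_{j+1}$ be the largest $n$ such that $e_n$ meets $e_{n_j}$. Then $n_{j+1}>n_j$, and two different pairs $e_{n_i},e_{n_j}$ meet exactly when $|i-j|=1$. So these pairs form a descending chain, a contradiction.

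Since distances are distinct, a graph $G$ on $\omega$ whose edges join compatible points is a stable multi-matching if and only if it satisfies the following rule.
\begin{quote}
A compatible pair $\{x,y\}$ is an edge exactly when $x$ has fewer than $D_x$ edges shorter than $|x-y|$ and $y$ has fewer than $D_y$ edges shorter than $|x-y|$.
\end{quote}
Indeed, the `only if' half of the rule is equivalent to the degree bounds. Given these bounds, the `if' half is equivalent to~\eqref{eq:stable}. The rule is a recursion along the well-founded relation $\prec$, so it has exactly one solution. By K\"onig's lemma, the status of a pair is computed from finitely many pairs. Hence $G(\omega)$ is the edgewise limit of $G(\omega\cap B_n(0))$, which gives measurability. Equivariance follows from uniqueness.

By~\eqref{eq:stable}, any two compatible unsaturated points are adjacent. As degrees are finite, there are finitely many unsaturated points in the one-color model. In the two-color model, an infinite component has infinitely many points of each color. If all of them were unsaturated, they would have infinite degrees.
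\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:graft}]
Let $G'=(G(\omega)\setminus F)\cup H$, and write $\rho$ and $\rho'$ for the radii in $G(\omega)$ and $G'$. Each terminal loses one edge and gains a shorter one, and the other points of $\omega$ keep their edges. So all points of $\omega$ keep their degrees, and $\rho'\leq\rho$ on $\omega$. Each $w\in W$ is saturated and has $\rho'(w)<h$. Thus $G'$ is a multi-matching. Let $x,y$ be compatible and not adjacent in $G'$.

\emph{Case 1.} One of them, say $x$, is in $W$. By Definition~\ref{def:gadget}, $|x-y|>h>\rho'(x)$.

\emph{Case 2.} Both are in $\omega$ and they are not adjacent in $G(\omega)$. Then~\eqref{eq:stable} holds for $\rho$, and hence for $\rho'$.

\emph{Case 3.} $\{x,y\}\in F$. One endpoint, say $x$, is saturated in $G(\omega)$ and has $\{x,y\}$ as its longest edge. It is still saturated in $G'$, and all its edges there are shorter. So $\rho'(x)<|x-y|$.

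Therefore $G'$ is stable. The last claim follows from Lemma~\ref{lem:exist}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gadgets}]
In each case we describe finitely many locations, called \emph{sites}, and the marked points to be put at each. The terminals count as sites holding one point. No two sites will be at distance exactly $h$, and we call two sites \emph{close} if their distance is less than $h$. The new points of a site are placed at distinct locations sufficiently near it. Then two compatible points are adjacent in $H$ exactly when their sites are equal or close. For small $h$, no two terminals are close.

For (i) and (ii) we need curves. Let $Z=\omega\cup\{0\}$ and choose a ball $B_{2r}(c)$ disjoint from $Z$. The open set
\[
M=\R^d\setminus\bigl(B_r(c)\cup(Z\setminus T)\bigr)
\]
is connected because $d\geq2$. On a connected manifold of dimension at least two, the compactly supported diffeomorphisms act transitively on ordered $n$-tuples of distinct points (see e.g.~\cite{MV}). So for any enumeration $t_1,t_2,\ldots$ of $T$ and any distinct points $p_1,p_2,\ldots$ on $\partial B_{2r}(c)$, there is a smooth diffeomorphism $\psi$ of $\R^d$ such that $\psi(p_i)=t_i$ and $\psi$ fixes every point of $B_r(c)\cup(Z\setminus T)$.

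The compact set $\psi(B_{2r}(c))$ meets $Z$ only in $T$, and all sites in (i) and (ii) will lie in it. So for small $h$, condition (b) of Definition~\ref{def:gadget} holds, and so does the claim about the origin.

Put $\delta=h/1.2$. All asymptotics below are as $h\to0$, with the curves fixed. We use the following property of a smooth embedded compact arc. If sites are placed along it at equal arclength steps $(1+o(1))\delta$, then consecutive sites are at distance $(1+o(1))\delta$ and all other pairs are at distance at least $(2-o(1))\delta$. Indeed, the ratio of chord to arclength tends to one uniformly for short subarcs, and the chords of the other subarcs are bounded below. Hence, for small $h$, two such sites are close exactly when they are consecutive.

(i) Choose one or two disjoint chords of $B_{2r}(c)$, and choose $\psi$ so that it maps the endpoints of each chord to a pair of terminals. The images are disjoint arcs. Divide each arc into $3m+1$ pieces of equal length $(1+o(1))\delta$, where $m$ depends on the arc and on $h$. Number the division points $0,\ldots,3m+1$, so that the first and last are the terminals. For $1\leq j\leq3m$, put $k-1$ points at site $j$ if $j\equiv2\pmod3$, and one point otherwise. All new points have capacity $k$. The numbers of points along the arc are
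\[
\text{terminal},\quad 1,\ k-1,\ 1,\quad 1,\ k-1,\ 1,\quad\ldots,\quad 1,\ k-1,\ 1,\quad\text{terminal}.
\]
Any three consecutive sites hold $k+1$ points, so every new point has degree $k$. Each terminal has degree one, and the points of an arc form a connected graph. Sites on different arcs are not close when $h$ is small.

(ii) Let $v_1,v_2$ be orthogonal unit vectors, let $v_3=-v_1$ and $v_4=-v_2$, and take $p_i=c+2rv_i$. In the two-color model, enumerate $T$ so that $t_1,t_2$ are blue and $t_3,t_4$ are red. The \emph{arms} $\gamma_i=\psi([c,p_i])$ meet only at $c$, and they are straight inside $B_r(c)$.

The \emph{port} of $\gamma_i$ is the point $c+\delta v_i/\sqrt2$. Divide the part of $\gamma_i$ between its port and $t_i$ into $3m_i+1$ pieces of equal length $(1+o(1))\delta$. Number the division points $0,\ldots,3m_i+1$, starting at the port. The sites are these points and the center $c$.

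We determine the close pairs that do not lie among the division points of a single arm.
\begin{itemize}
\item The center is at distance $\delta/\sqrt2<h$ from each port.
\item Ports in orthogonal directions are at distance $\delta<h$. Opposite ports are at distance $\sqrt2\,\delta>h$.
\item Any other site in $B_r(c)$ is at distance at least $(1+1/\sqrt2-o(1))\delta>h$ from $c$. It is at least as far from the sites of the other arms in $B_r(c)$, because the angles between arms are at least $\pi/2$.
\item The part of an arm outside $B_r(c)$ is at a positive distance from the other arms.
\end{itemize}
So for small $h$, the close pairs are exactly the following: consecutive sites on an arm, the center and a port, and two ports in orthogonal directions.

In the one-color model, take $k\geq3$ in $K$ and give all new points capacity $k$. Put $k-3$ points at the center and one point at each port, and fill the sites $1,\ldots,3m_i$ of each arm as in (i). The points at the latter sites have degree $k$, as before. A point at a port has degree $(k-3)+2+1=k$. A point at the center, if there is one, has degree $(k-4)+4=k$. The ports form a cycle, so $H$ is connected.

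In the two-color model, take $k,l$ as in the definition of branching. Give new red points capacity $k$ and new blue points capacity $l$. Put one red point at each of the ports of $\gamma_1,\gamma_2$ and one blue point at each of the ports of $\gamma_3,\gamma_4$. Put $l-2$ red and $k-2$ blue points at the center. For $1\leq j\leq 3m_i$, site $j$ of $\gamma_i$ receives
\begin{itemize}
\item one point of the color of the port, if $j\equiv0\pmod 3$;
\item one point of the other color, if $j\equiv1\pmod 3$;
\item a cluster of $l-1$ red and $k-1$ blue points, if $j\equiv2\pmod 3$.
\end{itemize}
The color of the terminal at site $3m_i+1$ fits this pattern, so it has degree one.

We count the neighbors of each new red point.
\begin{itemize}
\item In a cluster, it is adjacent to the $k-1$ blue points there and to exactly one of the two neighboring single points.
\item At a single site other than a port, it is adjacent to $k-1$ blue points on one side and to one on the other.
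\item At a port, it is adjacent to the $k-2$ blue points of the center, to one port and to site $1$ of its arm.
\item At the center, it is adjacent to the $k-2$ blue points there and to two ports.
\end{itemize}
So it has degree $k$ in every case. By symmetry, every new blue point has degree $l$.

Each cluster contains both colors, so each arm is connected. The ports of $\gamma_1,\gamma_4$ are adjacent, and so are those of $\gamma_2,\gamma_3$. Since $\max\{k,l\}\geq3$, the center contains a point, and this point connects the two pairs of ports. Hence $H$ is connected.

(iii) Let $k\in K$ be odd, and give all new points capacity $k$. On a unit circle centered at the origin, choose $(k+1)/2$ different antipodal pairs of sites. Let $\{p,-p\}$ be one of them. Put two points at $-p$ and one point at every other site, which makes $k+2$ points.

Choose $h_0\in(0,2)$ larger than all distances between non-antipodal sites. The point $(1+h_0)p$ is at distance $h_0$ from $p$, and is strictly farther from every other site. So for $u<h_0$ sufficiently near $h_0$, the point $t=(1+u)p$ is at distance less than $h_0$ from $p$ and more than $h_0$ from the other sites.

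Join points at distance less than $h_0$. The point at $p$ is adjacent to $t$ and to all but two of the other $k+1$ points on the circle. Each remaining point on the circle is adjacent to all but one of the other $k+1$. So all $k+2$ points have degree $k$, and $t$ has degree one.

Scale this arrangement by $h/h_0$, and for each terminal take a translated copy that has $t$ at that terminal. The copies have diameter $O(h)$. For small $h$ they are therefore at distance more than $h$ from each other and from $Z\setminus T$. Their union, without the terminals, is the required gadget.
\end{proof}

The next lemma allows us to graft several times in a row without leaving an event of probability one.

\begin{lemma}
\label{lem:insert}
Let $\Pi$ be insertion-tolerant and let $\prob{\Pi\in\mathcal A}=1$. There is a measurable set $\mathcal A^*\subseteq\mathcal A$ with $\prob{\Pi\in\mathcal A^*}=1$ and the following property. For every $\omega\in\mathcal A^*$, every $n$ and every choice of $n$ marks in $K$, adding $n$ points with these marks to $\omega$ gives an element of $\mathcal A^*$ for Lebesgue-almost every choice of their locations.
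\end{lemma}

\begin{proof}
Let $\mathcal A^*$ consist of those $\omega\in\mathcal A$ such that, for every $n$ and every $n$ marks, $\omega\cup W\in\mathcal A$ for almost every placement $W$ of points with these marks. This set is measurable by Fubini's theorem.

Absolute continuity of two laws is preserved when the same independent random point is added to both. So by induction, adding $n$ independent uniform points of a cube to $\Pi$ gives an element of $\mathcal A$ almost surely. There are countably many choices of $n$, of the marks and of the cube $[-j,j]^d$. Hence $\prob{\Pi\in\mathcal A^*}=1$.

If $\omega\in\mathcal A^*$, then for any fixed marks we have $\omega\cup W\cup W'\in\mathcal A$ for almost all $(W,W')$. By Fubini's theorem, $\omega\cup W\in\mathcal A^*$ for almost all $W$.
\end{proof}

We always apply Lemma~\ref{lem:insert} to an event $\mathcal A$ that consists of generic configurations. Suppose $\omega\in\mathcal A^*$ and a gadget is given as in Lemma~\ref{lem:graft}. By Remark~\ref{rem:open}, an arbitrarily small perturbation $W$ of it is a gadget with the same graph and satisfies $\omega\cup W\in\mathcal A^*$. Then
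\begin{equation}
\label{eq:graft}
\omega\cup W\in\mathcal A^*\qquad\text{and}\qquad G(\omega\cup W)=(G(\omega)\setminus F)\cup H.
\end{equation}
We refer to the passage from $\omega$ to $\omega\cup W$ as \emph{grafting} the gadget at $F$.

The following is the counting argument of~\cite{BK}, in a form that allows long edges as in~\cite{GKN}. Call a finite connected set $S$ of vertices a \emph{trifurcation} if at least three infinite components of the graph without $S$ are adjacent to $S$.

\begin{lemma}
\label{lem:trif}
Under Assumption~\ref{ass}, almost surely $G(\Pi)$ has no trifurcation.
\end{lemma}

\begin{proof}
Write $G=G(\Pi)$ and suppose the claim is false. By stationarity, there is $r$ such that, with some probability $p>0$, the cube $[0,r)^d$ contains a trifurcation together with all its neighbors. Divide $\Lambda=[0,nr)^d$ into $n^d$ translates of this cube. Choose one such trifurcation in every translate that has one. This gives disjoint sets $S_1,\ldots,S_m$ with $\ex m=pn^d$.

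Let $\Delta$ be the set of vertices in $\Lambda$ that have a neighbor outside $\Lambda$. It is disjoint from every $S_i$. We claim that $m\leq|\Delta|$.

In the subgraph induced on $\Lambda$, contract each $S_i$ to a vertex $s_i$. Each of three infinite components of $G\setminus S_i$ adjacent to $S_i$ contains a path inside $\Lambda$ from a neighbor of $S_i$ to $\Delta$. Every other $S_j$ lies in a single component of $G\setminus S_i$, so the contractions do not connect these paths. Thus deleting $s_i$ splits its component of the contracted graph into pieces of which at least three meet $\Delta$.

Take a spanning tree of each component of the contracted graph, and keep only the tree paths between vertices of $\Delta$. In the resulting forest, all leaves are in $\Delta$ and each $s_i$ has degree at least three. A finite forest has at least as many leaves as vertices of degree at least three. This proves the claim.

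Let $\lambda_L$ be the intensity of the points that have an edge longer than $L$. Since degrees are finite and $\lambda<\infty$, we have $\lambda_L\to0$ as $L\to\infty$. A vertex of $\Delta$ either has such an edge or lies within distance $L$ of the boundary of $\Lambda$. Therefore
\[
pn^d\leq\ex{|\Delta|}\leq\lambda_L(nr)^d+2d\lambda L(nr)^{d-1}.
\]
Dividing by $n^d$ and letting first $n\to\infty$ and then $L\to\infty$ gives $p=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
By ergodicity, the number of infinite components is almost surely a constant $N\in\{0,1,\ldots,\infty\}$. Suppose $N\geq2$. Let $\mathcal A$ be the set of generic configurations whose stable multi-matching has exactly $N$ infinite components and no trifurcation. It has probability one by Lemma~\ref{lem:trif}.

Let $\omega\in\mathcal A^*$ and let $C,C'$ be different infinite components of $G(\omega)$. By Lemma~\ref{lem:exist}, each contains a saturated point, and hence a removable edge. These two edges are disjoint. In the two-color model, two of their endpoints are red and two are blue. So by Proposition~\ref{prop:gadgets}(ii), we can graft a junction $W$ at these edges.

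The graph of the junction is connected and contains the four endpoints. By~\eqref{eq:graft}, the components of $G(\omega\cup W)$ are therefore $C\cup C'\cup W$ and the other components of $G(\omega)$. We say that $C$ and $C'$ have been \emph{merged}.

If $N<\infty$, then $G(\omega\cup W)$ has $N-1$ infinite components. This contradicts $\omega\cup W\in\mathcal A$.

If $N=\infty$, take three infinite components $C_1,C_2,C_3$ of $G(\omega)$. Merge $C_1$ with $C_2$, and then merge the result with $C_3$. This gives $\omega'\in\mathcal A^*$. All added points and all terminals lie in one component of $G(\omega')$. Let $S$ be a finite connected set of vertices of $G(\omega')$ that contains them. Every edge that was added or removed has its endpoints in $S$, so
\[
G(\omega')\setminus S=G(\omega)\setminus S.
\]
Each $C_i$ is infinite, connected and locally finite, so it contains an infinite component of this graph. These three components are different. They lie in the same component of $G(\omega')$ as $S$, so they are adjacent to $S$. Thus $S$ is a trifurcation of $G(\omega')$, which contradicts $\omega'\in\mathcal A$.
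\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:poisson}]
For $d=1$, Proposition~1.1 of~\cite{DHP} states that there is at most one infinite component for every degree distribution. Let $d\geq2$. If $\prob{D\geq3}>0$, then Theorem~\ref{thm:unique} applies. Otherwise $\prob{D\leq2}=1$ and $\prob{D=1}>0$. Under these two conditions, Theorem~1.2(b) of~\cite{DHH} states that almost surely all components are finite.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:order}]
Let $E_z$ be the event that both $A$ and $B+z$ contain a vertex of an infinite component. The marked Poisson process is mixing, so $\prob{E_z}\to\vartheta(A)\vartheta(B)$. By Corollary~\ref{cor:poisson}, $E_z$ almost surely implies $A\leftrightarrow B+z$. If $A\leftrightarrow B+z$ holds without $E_z$, then $B+z$ meets the union of the finite components that have a vertex in $A$. This union is almost surely bounded, so the probability of this event tends to zero.
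\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ends}]
Let $\mathcal A$ be the set of generic configurations in which all points are saturated and there is at most one infinite component. It has probability one by Theorem~\ref{thm:unique}. Suppose that $\omega\in\mathcal A^*$ and that $G(\omega)\setminus S$ has two infinite components for some finite $S$. Let $E$ be the finite set of edges of $G(\omega)$ with an endpoint in $S$.

As long as some $x\in S$ still has an edge of $E$, graft caps at the longest edge of $x$. In every step, take $h$ smaller than the lengths of all edges of $E$. All points remain saturated, and all added edges are shorter than those of $E$. So the longest edge of $x$ is removable and belongs to $E$. After $|E|$ steps we reach some $\omega'\in\mathcal A^*$.

The graph $G(\omega')$ is obtained from $G(\omega)$ by deleting $E$ and adding finitely many finite graphs, each attached to at most one point of $\omega$. So it has at least two infinite components. This contradicts $\omega'\in\mathcal A$.
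\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:length}]
(i) Suppose $\ex{R^d}<\infty$. By~\eqref{eq:palm}, the expected number of points with
\begin{equation}
\label{eq:reach}
|x|\leq\rho(x)+1
\end{equation}
is $\lambda\,\ex{\operatorname{vol}(B_{R+1}(0))}$, which is finite.

Let $J(\omega)$ be the number of pairs $(x,e)$ such that $e$ is an edge of $G(\omega)$ at $x$ of length at least $|x|$. Any such $x$ satisfies~\eqref{eq:reach}, so $J(\Pi)$ is almost surely finite. Let $j$ be the least value that it takes with positive probability. Let $\mathcal A$ be the set of generic $\omega$ such that $0\notin\omega$, all points are saturated, finitely many points satisfy~\eqref{eq:reach}, and $J(\omega)\geq j$. It has probability one, so there is $\omega\in\mathcal A^*$ with $J(\omega)=j$.

\emph{Case 1.} $j>0$. Then some $x\in\omega$ has $\rho(x)\geq|x|$. Its longest edge $e=\{x,y\}$ is removable, and the pair $(x,e)$ is counted by $J(\omega)$. Graft a wire at $e$ if $K\neq\{1\}$, and caps otherwise. By Proposition~\ref{prop:gadgets}, we can take $h<\min\{|x|,|y|\}$ and keep the gadget at distance more than $h$ from the origin. Every added edge is shorter than $h$ and has both endpoints outside $B_h(0)$, so it is not counted by $J$. The edge $e$ has been removed. Hence $J(\omega\cup W)<j$, which contradicts $\omega\cup W\in\mathcal A$.

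\emph{Case 2.} $j=0$. Then $|x|-\rho(x)>0$ for all $x\in\omega$, and $|x|-\rho(x)>1$ for all but finitely many $x$. So there is $\varepsilon>0$ such that $|x|-\rho(x)\geq\varepsilon$ for all $x\in\omega$. If $|w|<\varepsilon$, then $|x-w|>\rho(x)$ for every $x\in\omega$. Thus $G(\omega)$, together with an isolated vertex at $w$ carrying any fixed mark in $K$, is a stable multi-matching of $\omega\cup\{w\}$. For almost every such $w$ we have $\omega\cup\{w\}\in\mathcal A$. Its unique stable multi-matching then has an unsaturated point, a contradiction.

(ii) Let $m$ be the number of points $x\in\Pi\cap B_{t/2}(0)$ with $\rho(x)>t$ and $D_x\leq k$. By~\eqref{eq:stable}, any two of them are adjacent. So each has at least $m-1$ edges of length at most $t$. Since its radius exceeds $t$, its capacity is at least $m$. Therefore $m\leq k$. By~\eqref{eq:palm},
\[
\lambda\operatorname{vol}(B_{t/2}(0))\,\prob{R>t,\ D\leq k}=\ex m\leq k,
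\]
which gives the inequality. If all moments of $D$ are finite, take $k=\lceil t^\eta\rceil$ with $0<\eta<d-\alpha$. Then $\prob{R>t}=O(t^{\eta-d})$, so $\ex{R^\alpha}<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
By ergodicity, the number $N$ of infinite components is almost surely constant. Suppose $2\leq N<\infty$. Choose a cube $Q=[-r,r)^d$ that meets two different infinite components with positive probability, and call this event $E$.

For a generic $\omega$, number the points of $\omega\cap Q$ in lexicographic order. Let $f(\omega)$ be the partition of these numbers according to the components of $G(\omega)$. The function $f$ takes countably many values, and every event can be approximated in probability by events that depend on a bounded region. So for each $j$ there is a function $g_j$, depending only on the configuration in a bounded set, such that
\[
\prob{f(\Pi)\neq g_j(\Pi)}\leq1/j.
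\]

We measure densities of subsets of $\R^d$ along the cubes $[-n,n]^d$. Let $\mathcal A$ be the set of generic $\omega$ with exactly $N$ infinite components such that
\begin{enumerate}[(a)]
\item the set $\{z:\theta_z\omega\in E\}$ has positive density;
\item for every $j$, the set $\{z:f(\theta_z\omega)\neq g_j(\theta_z\omega)\}$ has density at most $1/j$.
\end{enumerate}
By the ergodic theorem for $\R^d$, the set $\mathcal A$ has probability one.

Let $\omega\in\mathcal A^*$. Each infinite component of $G(\omega)$ is a path and contains a removable edge. Choose one such edge in each, and split the $N$ paths at these edges into $2N$ pieces. There are finitely many pairs of pieces. So by (a), there are pieces $P,P'$ of different paths such that
\[
Y=\{z: Q+z\text{ contains a vertex of }P\text{ and a vertex of }P'\}
\]
has positive upper density.

Let $\{x,y\}$ and $\{x',y'\}$ be the chosen edges of these two paths, with $x\in P$ and $x'\in P'$. Graft wires at these edges for the pairs $\{x,x'\}$ and $\{y,y'\}$. This gives $\omega'\in\mathcal A^*$, and $P$ and $P'$ lie in the same component of $G(\omega')$.

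The configurations $\omega$ and $\omega'$ agree outside a bounded set. So for each $j$, every $z\in Y$ outside a bounded set satisfies
\[
f(\theta_z\omega)\neq f(\theta_z\omega')\qquad\text{and}\qquad g_j(\theta_z\omega)=g_j(\theta_z\omega').
\]
For such $z$, the functions $f$ and $g_j$ differ at $\theta_z\omega$ or at $\theta_z\omega'$. By (b) for $\omega$ and for $\omega'$, the upper density of $Y$ is at most $2/j$. Since $j$ is arbitrary, this is a contradiction.
\end{proof}

\section{Examples}
\label{sec:examples}

\begin{example}
Let $d\geq2$. By Theorem~1.2(a) of~\cite{DHH}, there is $k(d)$ such that the stable multi-matching of a Poisson process has an infinite component whenever $\prob{D\geq k(d)}=1$. We may take $k(d)\geq3$. Theorem~\ref{thm:unique} then shows that there is exactly one. If the degree is constant and odd, this component has one end by Theorem~\ref{thm:ends}.
\end{example}

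\begin{example}
For $K=\{3\}$, a wire is a string of copies of the complete graph on four vertices with one edge missing. The two vertices of degree two in each copy are joined to the neighboring copies or to the terminals. A junction is a cycle of length four with one such string leaving each vertex.
\end{example}

\begin{example}
\label{ex:cascade}
Let $\Pi$ satisfy Assumption~\ref{ass} in the one-color model. Add a point $w$ with an odd capacity in $K$, at an independent uniform location in the unit ball. Almost surely all points are saturated both before and after the addition. So in the symmetric difference of the two graphs, $w$ is the only vertex of odd degree. A finite graph has an even number of such vertices. Hence infinitely many edges have changed.
\end{example}

\begin{example}
\label{ex:wires}
Let $d\geq2$ and $k\geq3$. At each site of $\mathbb Z\times(10\mathbb Z)^{d-1}$, put $k-1$ points if the first coordinate is congruent to $2$ modulo $3$, and one point otherwise. Give all points capacity $k$, and move them by independent uniform vectors in $B_{1/10}(0)$. Finally, translate the whole set by an independent uniform element of $[0,3)\times[0,10)^{d-1}$. The result is stationary and ergodic, and its distances are almost surely distinct.

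It has no descending chain. Indeed, the pairs that can be at distance at most $L$ form a graph of bounded degree, and their lengths have only a finite number $q$ of distributions. In a path with $2n$ such edges, at least $n/q$ edges are pairwise disjoint and have the same length distribution. So the lengths decrease along the path with probability at most $1/\lceil n/q\rceil!$, while the number of these paths from a given point grows only exponentially.

Joining the points at distance less than $3/2$ gives a $k$-regular graph, which satisfies~\eqref{eq:stable}. It is therefore the stable multi-matching. Its edges are bounded, and it has one infinite component along each line of sites. So Theorem~\ref{thm:unique} and Theorem~\ref{thm:length}(i) both fail without insertion tolerance.
\end{example}

\end{document}
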